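# Recognizing union-splittings is Tower-complete over K and undecidable over K4, S4, GL and Int

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved that it is decidable whether $\mathsf K+\varphi$ is a union-splitting in $\mathrm{NExt}\,\mathsf K$. His algorithm is an unbounded search, and he left the problem open for $\mathsf{K4}$ and $\mathsf{S4}$. We give an explicit criterion over $\mathsf K$ and show that the problem is Tower-complete. Over $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{Grz}$, $\mathsf{GL}$ and intuitionistic logic we show that it is undecidable. The same construction shows that tabularity and local tabularity are undecidable in $\mathrm{NExt}\,\mathsf{K4}$.

## 1. Introduction

Let $\mathrm{NExt}\,L_0$ be the lattice of normal extensions of a modal logic $L_0$. A member $L$ is a *splitting* if there is a member $L'$ such that every member $L''$ satisfies exactly one of $L\subseteq L''$ and $L''\subseteq L'$. A *union-splitting* is a join of splittings. The decision problem for a property in $\mathrm{NExt}\,L_0$ asks, given $\varphi$, whether $L_0+\varphi$ has the property.

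### Previous results

Blok [1] described the union-splittings in $\mathrm{NExt}\,\mathsf K$ and proved that they have the finite model property (fmp). Takahashi [8] proved that being a union-splitting is decidable in $\mathrm{NExt}\,\mathsf K$, solving Problem 2 of Wolter and Zakharyaschev [11]. His proof runs two semi-decision procedures in parallel and gives no complexity bound.

The corresponding question for $\mathsf{K4}$ and $\mathsf{S4}$ is left open in [8, §3]. Kracht [5] showed that splittings of these logics can lack the fmp, whereas iterated splittings of $\mathsf{GL}$ have it.

Tabularity is undecidable in $\mathrm{NExt}\,\mathsf K$ (Chagrov) and decidable in $\mathrm{NExt}\,\mathsf{S4}$ and $\mathrm{NExt}\,\mathsf{GL}$; see [3, Ch. 17]. In $\mathrm{NExt}\,\mathsf{K4}$, coincidence with a fixed tabular logic is decidable, by results of Blok [2]. The decidability of tabularity there is an open problem recorded in [6], and still listed as open by Chen and Takahashi [4] in July 2026.

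### New results

Put $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$ and $\mathrm{tow}(n)=\exp_n(1)$. The class Tower consists of the problems decidable in time $\mathrm{tow}(g(n))$ for some elementary $g$. Completeness refers to elementary many-one reductions, and Tower-complete problems are not elementary [7].

**Theorem A.** *Let $\varphi$ have modal depth $d$.*

1. *$\mathsf K+\varphi$ is a union-splitting in $\mathrm{NExt}\,\mathsf K$ iff $\mathsf K+\varphi=\mathsf K+(\Box^d\bot\to\varphi)$. For no $d\ge1$ can the exponent be lowered.*
2. *This can be decided in time $\exp_{d+2}(O(|\varphi|))$.*
3. *Being a union-splitting in $\mathrm{NExt}\,\mathsf K$ is Tower-complete, even for formulas in four variables.*

**Theorem B.** *Let $L_0\supseteq\mathsf{K4}$ be finitely axiomatizable, have the fmp, and be contained in $\mathsf{Grz}$ or in $\mathsf{GL}$. Then being a union-splitting in $\mathrm{NExt}\,L_0$ is $\Sigma^0_1$-complete. This covers $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{Grz}$ and $\mathsf{GL}$. It is also $\Sigma^0_1$-complete whether a superintuitionistic logic $\mathsf{Int}+\xi$ is axiomatizable by Jankov formulas.*

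**Theorem C.** *Tabularity and local tabularity are $\Sigma^0_1$-complete in $\mathrm{NExt}\,\mathsf{K4}$.*

Section 3 proves Theorem A. Section 4 builds a transitive frame whose depth measures the progress of a computation. Sections 5 and 6 use it to prove Theorems C and B.

## 2. Conventions and quoted facts

Frames are Kripke frames. A point $x$ *sees* $y$ if $xRy$, and *strictly sees* $y$ if also $x\ne y$. A formula is *valid at* a point if it is true there under every valuation. The empty frame validates everything.

The *rank* of a point is the supremum of the lengths of the $R$-paths starting at it. Thus $\Box^j\bot$ says that the rank is less than $j$, and
$$\rho_j=\Diamond^j\top\wedge\Box^{j+1}\bot$$
says that it equals $j$. For $j\le\omega$, let $F_{<j}$ be the generated subframe of $F$ formed by the points of rank less than $j$.

We use the following known facts.

**(F1)** [1] Union-splittings in $\mathrm{NExt}\,\mathsf K$ have the fmp.

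**(F2)** [8, Theorem 3.3, in dual form] $L$ is a union-splitting in $\mathrm{NExt}\,\mathsf K$ iff every finite frame $F$ with $F_{<\omega}\models L$ validates $L$.

**(F3)** (Jankov, Fine, McKenzie, Rautenberg; see [3, Chs. 9–10].) Each finite rooted transitive frame $F$ has a computable formula $\chi(F)$ with these properties.

- A transitive frame refutes $\chi(F)$ iff one of its rooted generated subframes maps p-morphically onto $F$.
- For $L\supseteq\mathsf{K4}$, we have $\chi(F)\in L$ iff $F\not\models L$.
- If $L_0\supseteq \mathsf{K4}$ has the fmp, the splittings in $\mathrm{NExt}\,L_0$ are exactly the logics $L_0+\chi(F)$ with $F\models L_0$.

**(F4)** (Segerberg, Fine; see [3, Ch. 8].) Consider the canonical model of a logic $L\supseteq\mathsf{K4}$ over finitely many variables. Distinct points are not bisimilar, and finite generated subframes validate $L$. There are finitely many points of each finite depth, and each point of infinite depth sees points of every finite depth. Hence *every infinite rooted generated submodel contains arbitrarily large finite rooted generated submodels.*

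**(F5)** (Blok–Esakia; see [3, Ch. 9].) Let $\mathsf T$ be the Gödel translation. The map $\mathsf{Int}+\Xi\mapsto\mathsf{Grz}+\mathsf T(\Xi)$ is an isomorphism from the lattice of superintuitionistic logics onto $\mathrm{NExt}\,\mathsf{Grz}$.

## 3. Proof of Theorem A

### 3.1 The criterion

**Lemma 1.** *For $\varphi$ of modal depth $d$, the following are equivalent.*

(i) *$\mathsf K+\varphi$ is a union-splitting.*

(ii) *Every finite frame $F$ with $F_{<d}\models\varphi$ validates $\varphi$.*

(iii) *$\mathsf K+\varphi=\mathsf K+(\Box^d\bot\to\varphi)$.*

*Proof.* A frame $F$ validates $L'=\mathsf K+(\Box^d\bot\to\varphi)$ iff $F_{<d}\models\varphi$. So $L'$ is a union-splitting by (F2), which gives (iii)⇒(i). By (F1), $L'$ has the fmp, which gives (ii)⇒(iii).

Assume (i), and suppose that $F$ is finite, $F_{<d}\models\varphi$ and $F\not\models\varphi$. By (F2), $\varphi$ is refutable at a point of finite rank. Choose such a point $x_0$ of least rank $e$, and a valuation refuting $\varphi$ there. Then $F_{<e}\models\varphi$ and $e\ge d$. In particular there is a path $x_0Rx_1R\cdots Rx_d$.

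Form $G$ by adding new points $y_0,\dots,y_d$ to $F_{<e}$. Give $y_i$ the valuation of $x_i$, and let it see all successors of $x_i$. These lie in $F_{<e}$. Also put $y_iRy_{i+1}$ for $i<d$, and $y_dRy_d$.

By downward induction on $i$, the points $y_i$ and $x_i$ agree on formulas of depth at most $d-i$. Hence $G\not\models\varphi$. But all $y_i$ have infinite rank, so $G_{<\omega}=F_{<e}\models\varphi$. This contradicts (F2). ∎

For sharpness, take $\varphi=\neg\rho_{d-1}$. It has depth $d$ and satisfies (iii). However, $\Box^{d-1}\bot\to\varphi$ belongs to $\mathsf K$ and $\varphi$ does not. This proves part 1.

### 3.2 The upper bound

Suppose $\varphi$ has $n$ variables and $F$ violates (ii). Fix a valuation refuting $\varphi$. Let $F'$ be the least filtration through all formulas of depth at most $d$ in these variables. Then $F'$ refutes $\varphi$. It has at most $t_d$ points, where $t_0=2^n$ and $t_{j+1}=2^{n+t_j}$. An induction gives $t_j\le\frac14\exp_{j+1}(n+2)$.

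The filtration preserves the truth value of $\Box^d\bot$. Two points of rank less than $d$ that agree on formulas of depth at most $d$ are bisimilar. So the quotient map restricts to a p-morphism from $F_{<d}$ onto $F'_{<d}$. Hence $F'_{<d}\models\varphi$, and $F'$ also violates (ii).

It therefore suffices to inspect all frames with at most $t_d$ points and all valuations on them. This proves part 2 and membership in Tower.

### 3.3 The lower bound

A *tile system* consists of a finite set $\mathcal T$, a tile $o\in\mathcal T$, and relations $H_1,H_2\subseteq\mathcal T^2$. A *tiling* is a map $f:\mathbb N^2\to\mathcal T$ with $f(0,0)=o$ and
$$(f(x,y),f(x+1,y))\in H_1,\qquad (f(x,y),f(x,y+1))\in H_2 .$$
It is *$N$-stable* if $f(x,y)=f(\min(x,N),\min(y,N))$ for all $x,y$.

Fix a deterministic Turing machine witnessing that some language is in Tower. For an input $w$, use the standard encoding of its space-time diagram by tiles. Tiles are triples of adjacent cells, the cells of the initial row carry their positions truncated at $|w|+1$, an accepting configuration repeats forever, and tiles containing the rejecting state are omitted. In elementary time we obtain a tile system and a number $n\ge1$ such that:

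- if $w$ is rejected, there is no tiling;
- if $w$ is accepted, there is an $N$-stable tiling for some $N$ with $(N+1)^2\le\mathrm{tow}(n)$.

We code grid points by sets. Using a membership relation together with its complement is in the spirit of Thomason [9].

Identify the symbols $\mathsf{in},\mathsf{out},\mathsf{fst},\mathsf{snd},\mathsf e_1,\mathsf e_2$ and the tiles with the numbers $0,\dots,m-1$. For $i<m$ put
$$\langle i\rangle\alpha=\Diamond\bigl(\Diamond\rho_i\wedge\Diamond(\Diamond\rho_m\wedge\alpha)\bigr),\qquad [i]\alpha=\neg\langle i\rangle\neg\alpha .$$
On any frame, $\langle i\rangle$ is the diamond of a relation $R_i\subseteq R^2$ that does not depend on the valuation. Define
$$c(p)=[\mathsf{in}]p\wedge[\mathsf{out}]\neg p,\qquad E_i(p,q)=\langle\mathsf e_i\rangle\bigl(\langle\mathsf{fst}\rangle c(p)\wedge\langle\mathsf{snd}\rangle c(q)\bigr),$$
$$\theta_0=\neg\bigl(\langle\mathsf{in}\rangle c(p)\wedge\langle\mathsf{out}\rangle c(p)\bigr).$$
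Let $\theta_1$ be the conjunction of the following formulas, for $i=1,2$:

(a) $\bigvee_{t\in\mathcal T}\langle t\rangle c(p)$;

(b) $\langle\mathsf e_i\rangle(\langle\mathsf{fst}\rangle c(p)\wedge\langle\mathsf{snd}\rangle\top)$;

(c) $E_1(p,q)\wedge E_2(p,p')\wedge E_2(q,q')\to E_1(p',q')$;

(d) $\neg(E_i(p,q)\wedge\langle t\rangle c(p)\wedge\langle t'\rangle c(q))$, for $(t,t')\notin H_i$.

Finally put $h=m+2n+6$, $\beta=\Box^h\bot\wedge\langle o\rangle\top$, and
$$\varphi_w=\Box\neg\beta\ \wedge\ \Bigl(\beta\to\theta_1\wedge\bigwedge_{j<h}\Box^j\theta_0\Bigr).$$
This formula has four variables and length polynomial in $m+n$. The formula $\beta$ is variable-free.

**Lemma 2.** *If $w$ is rejected, then $\mathsf K+\varphi_w$ is a union-splitting.*

*Proof.* Let $F$ be finite with $F_{<\omega}\models\varphi_w$. By (F2) it suffices to show that $\beta$ is true nowhere in $F$. Suppose it is true at $r$, and let $W$ be the subframe generated by $r$. Then $W$ is acyclic, $W\models\theta_0$, and $\theta_1$ is valid at $r$. We write subsets of $W$ in place of the variables they interpret.

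Every $x\in W$ satisfies $c(X)$ for some $X\subseteq W$. We prove this by induction on rank. A point of $R_{\mathsf{in}}(x)\cap R_{\mathsf{out}}(x)$ would satisfy some $c(Y)$, contradicting $\theta_0$ at $x$. So these two sets are disjoint, and $X=R_{\mathsf{in}}(x)$ works.

Now evaluate at $r$. By $\beta$, there is $X_{0,0}$ with $\langle o\rangle c(X_{0,0})$. By (b), for every $X$ and $i$ there is $Y$ with $E_i(X,Y)$. Choose sets $X_{x,y}$ with $E_1(X_{x,0},X_{x+1,0})$ and $E_2(X_{x,y},X_{x,y+1})$. By (c) and induction on $y$, we have $E_1(X_{x,y},X_{x+1,y})$ for all $x,y$.

By (a), choose tiles $f(x,y)$ with $\langle f(x,y)\rangle c(X_{x,y})$ and $f(0,0)=o$. By (d), $f$ is a tiling, a contradiction. ∎

**Lemma 3.** *If $w$ is accepted, then $\mathsf K+\varphi_w$ is not a union-splitting.*

*Proof.* Let $f$ be an $N$-stable tiling as above. We first build a structure with relations $R_i$, $i<m$.

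Take disjoint sets $D_0,\dots,D_n$, where $D_0$ is a singleton and $D_{j+1}$ is a copy of the power set of $D_j$. A point of $D_{j+1}$ is $R_{\mathsf{in}}$-related to its members and $R_{\mathsf{out}}$-related to the other points of $D_j$. Since $|D_n|=\mathrm{tow}(n)$, there is a surjection $\kappa:D_n\to\{0,\dots,N\}^2$.

Add the pairs $(x,y)\in D_n^2$, with $(x,y)R_{\mathsf{fst}}x$ and $(x,y)R_{\mathsf{snd}}y$. Add a point $r$ with
$$rR_tx\iff f(\kappa x)=t,\qquad rR_{\mathsf e_i}(x,y)\iff\kappa y=\mathrm{suc}_i(\kappa x).$$
Here $\mathrm{suc}_i$ adds $1$ to the $i$th coordinate unless that coordinate is $N$.

Under any valuation, $c(p)$ is true at exactly one point of each $D_j$. Hence $\theta_0$ is valid everywhere, and (a) and (b) are valid at $r$. Formula (c) is valid at $r$ because $\mathrm{suc}_1$ and $\mathrm{suc}_2$ commute. Formula (d) is valid at $r$ because $f$ is an $N$-stable tiling.

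We turn this structure into a unimodal frame $F$. Add markers $\mu_0,\dots,\mu_m$ with $\mu_{j+1}R\mu_j$. Replace each edge $xR_iy$ by a new point $z$ with $xRz$, $zRy$ and $zR\mu_i$. Let every non-marker see $\mu_m$.

For $j\le m$, the formula $\rho_j$ is true exactly at $\mu_j$. So $\Diamond\rho_m$ is true exactly at the non-markers, and $\langle i\rangle$ defines exactly the original relation $R_i$. The point $r$ has rank $m+2n+5<h$. It is the only point satisfying $\beta$, and it has no predecessor. So $F$ is an acyclic frame validating $\varphi_w$.

Add a reflexive point that sees $r$. The resulting frame $G$ refutes $\Box\neg\beta$, while $G_{<\omega}=F$. Now apply (F2). ∎

Since Tower is closed under complement, Theorem A follows.

**Corollary 4.** *The following problems are Tower-complete, given $\varphi$:*

- *whether $\mathsf K+\varphi$ is strictly Kripke complete;*
- *whether $\{\psi:\mathsf K+\psi=\mathsf K+\varphi\}$ is decidable;*
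- *whether $\{\psi:\varphi\in\mathsf K+\psi\}$ is decidable.*

*Proof.* Each condition holds iff $\mathsf K+\varphi$ is a union-splitting or inconsistent; see [1], [11, Theorem 7] and [8, §4]. By Makinson's theorem, consistency can be tested on the two one-point frames. Every $\varphi_w$ is valid on the reflexive one. ∎

## 4. A transitive frame that runs a computation

As in the classical undecidability proofs [3, Chs. 16–17], substitution instances of finitely many axioms will carry out the steps of a computation. Here the axioms force every sufficiently large frame to continue the computation. Halting will therefore bound the size of frames.

### 4.1 Computations

A *machine* $M$ consists of a finite alphabet $A$, symbols $0,\mathsf s,\mathsf h\in A$, and a map $\delta:A^2\to A$. Put $w_1=\mathsf s$. If $w_n=y_1\cdots y_n$, put
$$w_{n+1}=\delta(0,y_1)\,\delta(y_1,y_2)\cdots\delta(y_n,0).$$
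We say that $M$ *halts* if $\mathsf h$ occurs in some $w_n$.

Halting is $\Sigma^0_1$-hard. Indeed, a Turing machine acts on its configurations by a local rule $f:B^3\to B$ with $f(0,0,0)=0$. Take $A=B\sqcup B^2$ with $(0,0)$ identified with $0$. For $x,y,z\in B$, put $\delta(x,y)=(x,y)$ and $\delta((x,y),(y,z))=f(x,y,z)$. Two steps of $M$ then simulate one step of the Turing machine on an initially blank tape.

Fix $M$ and let $\Sigma=A\sqcup\{\star,\#\}$. Write the whole computation as
$$s_0s_1s_2\cdots=\star\,\#\,w_1\,\#\,w_2\,\#\cdots .$$
We generate this word in the manner of a lag system [10]. Extend $\delta$ by reading $\star$ and $\#$ as $0$, and define words $g(a,b)$ by
$$g(\star,\#)=\mathsf s\,\#,\qquad g(a,\#)=\delta(a,0)\,\#\quad(a\neq\star),\qquad g(a,b)=\delta(a,b)\quad(b\ne\#).$$
The length of $g(a,b)$ is $\ell(b)$, where $\ell(\#)=2$ and $\ell(b)=1$ otherwise. We have
$$s_2s_3s_4\cdots=g(s_0,s_1)\,g(s_1,s_2)\,g(s_2,s_3)\cdots .$$

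For $u\ge1$, the *children* of position $u$ are the positions occupied by the factor $g(s_{u-1},s_u)$. The only child of $0$ is $1$. Thus every $u\geq 0$ has $\ell(s_u)$ children. Write $\pi(v)$ for the parent of $v\ge1$. The function $\pi$ is nondecreasing, $\pi(v)<v$, $\pi(2)=\pi(3)=1$ and $\pi(4)=2$.

### 4.2 The frames

Choose $m\ge4$ so large that $k=2^m-1$ satisfies $\binom{k-2}{2}\ge(k+1)|\Sigma|$. Write $[k]=\{1,\dots,k\}$.

For each $a\in\Sigma$, choose a family $\mathcal E_a$ of $\ell(a)k$ nonempty proper subsets of $[k]$. It consists of the $k-1$ sets $\{1,\dots,i\}$ with $1\le i<k$, together with $\ell(a)k-k+1$ triples $\{i,j,k\}$ with $1<i<j<k$. No triple is used for two different letters. Then:

**(Rig)** If a permutation $\sigma$ of $[k]$ maps $\mathcal E_a$ into $\mathcal E_b$, then $\sigma$ is the identity and $a=b$.

Indeed, each triple is incomparable with all other members of its family. So $\sigma$ preserves the chain of initial segments and is the identity. The triples then determine the letter.

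Enumerate $\mathcal E_a$ without repetition as $S(a,j,i)$, for $1\le j\le\ell(a)$ and $i\in[k]$.

The frame $P^\bullet$ consists of *blocks* $C_v=\{v\}\times[k]$ for $v\ge0$. Points of $C_0$ see nothing. If $v$ is the $j$th child of $u$, then $(v,i)$ sees exactly
$$C_0\cup\dots\cup C_{u-1}\ \cup\ \bigl(\{u\}\times S(s_u,j,i)\bigr).$$
We call such a $C_v$ a *child block* of $u$. Since parents precede their children, this is a strict partial order. Let $P^\circ$ be its reflexive closure. For these two frames put $C_{-1}=\varnothing$.

A third frame $P^*$ is obtained from $P^\bullet$ by adding
$$C_{-1}=\{d_0,\dots,d_m,e_0,\dots,e_{m-1}\}.$$
Let $J_1,\dots,J_k$ list the proper subsets of $\{0,\dots,m-1\}$. The new edges are as follows.

- $d_j$ sees the $d_i$ with $i<j$.
- $e_j$ sees itself and $d_0,\dots,d_j$.
- $(0,i)$ sees all the $d_j$, and the $e_j$ with $j\in J_i$.
- Every point of $C_v$, $v\geq1$, sees all of $C_{-1}$.

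This frame is transitive, and $|C_{-1}|=2m+1<k$.

From now on $P$ is any of the three frames. Put $\pi(0)=\pi(-1)=-1$. Then:

**(Lay)** A point of $C_v$ strictly sees all of $C_u$ if $u<\pi(v)$, and none of $C_u$ if $u>\pi(v)$. If $v\ge1$, it sees a nonempty proper subset of $C_{\pi(v)}$.

### 4.3 The formulas

Put $\Box^+\alpha=\alpha\wedge\Box\alpha$, $\Diamond^+\alpha=\alpha\vee\Diamond\alpha$ and $\Diamond^-\alpha=\neg\alpha\wedge\Diamond\alpha$.

Reserve variables $z_0,z_1,\dots$ for counting. For $\alpha$ not containing them, put
$$\mathrm{Le}_c(\alpha)=\bigvee_{i=0}^{c}\Box^+\Bigl(\alpha\wedge\bigwedge_{j<i}z_j\to z_i\Bigr).$$
In a rooted transitive model, this is true at the root for all values of the $z_i$ iff at most $c$ points satisfy $\alpha$. Indeed, counterexamples to different disjuncts are different points. Conversely, given $c+1$ points satisfying $\alpha$, make $z_i$ false exactly at the $i$th one.

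For $k$-tuples of formulas $\bar\alpha,\bar\beta$, a set $S\subseteq[k]$ and a letter $a$, define
$$\mathrm{All}(\bar\alpha)=\bigwedge_i\Diamond^-\alpha_i,\qquad \mathrm{Some}(\bar\alpha)=\bigvee_i\Diamond^-\alpha_i,$$
$$\mathrm{Tr}_S(\bar\alpha)=\bigwedge_{i\in S}\Diamond^-\alpha_i\wedge\bigwedge_{i\notin S}\neg\Diamond^-\alpha_i,$$
$$\mathrm{Has}_a(\bar\alpha)=\bigwedge_{S\in\mathcal E_a}\Diamond^+\mathrm{Tr}_S(\bar\alpha)\ \wedge\ \bigwedge_{i\ne j}\Box^+(\alpha_i\to\neg\Diamond^+\alpha_j),$$
$$\mathrm{Next}(\bar\alpha,\bar\beta)=\Box^+\bigl(\mathrm{All}(\bar\alpha)\leftrightarrow\mathrm{Some}(\bar\beta)\bigr),$$
$$\mathrm{Ok}_a(\bar\alpha)=\mathrm{Le}_{2k}\bigl(\mathrm{Some}(\bar\alpha)\wedge\neg\mathrm{All}(\bar\alpha)\bigr)\wedge\bigl(\mathrm{Le}_1(\mathrm{All}(\bar\alpha))\vee\mathrm{Has}_a(\bar\alpha)\bigr).$$
We call the second half of $\mathrm{Has}_a$ the *separation clause*.

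Let $\bar\alpha^{a,j}$ be the tuple whose $i$th entry is $\mathrm{Tr}_{S(a,j,i)}(\bar\alpha)$. Put $\bar\alpha[0]=\bar\alpha$, and put $\bar\alpha[v]=(\bar\alpha[u])^{s_u,j}$ when $v$ is the $j$th child of $u$.

Let $\bar p,\bar q$ be disjoint $k$-tuples of variables. The formula $\psi_M$ is the conjunction of the following axioms.

**Start.**
$$\mathrm{Has}_\star(\bar p)\to \mathrm{Le}_{3k}(\neg\mathrm{All}(\bar p))\wedge\mathrm{Next}(\bar p,\bar p^{\star,1})\wedge\mathrm{Ok}_\#(\bar p^{\star,1}).$$

**Step.** For all $a,b\in\Sigma$,
$$\mathrm{Has}_a(\bar p)\wedge\mathrm{Has}_b(\bar q)\wedge\mathrm{Next}(\bar p,\bar q)\to\bigwedge_{j=1}^{\ell(b)}\bigl(\mathrm{Next}(\bar\eta_{j-1},\bar\eta_j)\wedge\mathrm{Ok}_{g(a,b)_j}(\bar\eta_j)\bigr).$$
Here $\bar\eta_0=\bar p^{a,\ell(a)}$, $\bar\eta_j=\bar q^{b,j}$ for $j\ge1$, and $g(a,b)_j$ is the $j$th letter of $g(a,b)$.

**No halt.** $\neg\mathrm{Has}_{\mathsf h}(\bar p)$.

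Clearly $\psi_M$ is computable from $M$.

### 4.4 If $M$ halts

**Lemma 5.** *Suppose $s_n=\mathsf h$, and put $N=3k+2kn+1$. Let $F$ be a transitive frame with root $r$ such that $\psi_M$ is valid at $r$. Suppose $\mathrm{Has}_\star(\bar\alpha)$ is true at $r$ under some valuation, where $\bar\alpha$ contains no $z_i$. Then $|F|\le N$.*

Note that $n\geq2$, so $N>5k$.

*Proof.* Suppose $|F|>N$. Keep the valuation fixed except on the $z_i$. We prove the following by induction on $v\le n$.

1. If $v\ge1$, then $\mathrm{Next}(\bar\alpha[v-1],\bar\alpha[v])$ is true at $r$.
2. At most $3k+2kv$ points fail $\mathrm{All}(\bar\alpha[v])$.
3. $\mathrm{Has}_{s_v}(\bar\alpha[v])$ is true at $r$.

For $v=0$, use the hypothesis and Start.

Let $v\ge1$. If $v=1$, apply Start to $\bar\alpha$. Otherwise $u=\pi(v)$ satisfies $1\le u<v$. Apply Step to $\bar\alpha[u-1]$ and $\bar\alpha[u]$, with letters $s_{u-1},s_u$. Its premise holds by induction. In both cases we obtain (1), and $\mathrm{Ok}_{s_v}(\bar\alpha[v])$ is true at $r$ for all values of the $z_i$.

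By (1), a point failing $\mathrm{All}(\bar\alpha[v])$ either fails $\mathrm{All}(\bar\alpha[v-1])$ or satisfies $\mathrm{Some}(\bar\alpha[v])$. By the first half of Ok, at most $2k$ points are of the second kind. This gives (2).

Since $|F|>N$, at least two points satisfy $\mathrm{All}(\bar\alpha[v])$. The second half of Ok now gives (3).

For $v=n$, statement (3) contradicts No halt. ∎

### 4.5 If $M$ does not halt

A *sample* is a frame $U\cup\{r\}$, where $U$ is a finite generated subframe of $P$, the root $r\notin U$ sees all of $U$, and no point of $U$ sees $r$. The root may be reflexive or irreflexive. Every rooted generated subframe of $P$ is a sample.

Fix a valuation on a sample, and let $u\ge0$ with $C_u\subseteq U$.

- $\bar\alpha$ *names* $u$ if each $\alpha_i$ is true exactly at $(u,i)$.
- $\bar\alpha$ *represents* $u$ if each $\Diamond^-\alpha_i$ is true exactly at the points that strictly see $(u,i)$.

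Naming implies representing.

**Lemma 6.** *Suppose $\bar\alpha$ represents $u$.*

(a) *The root satisfies $\mathrm{All}(\bar\alpha)$. A point of $C_v\cap U$ satisfies $\mathrm{All}(\bar\alpha)$ iff $\pi(v)>u$, and satisfies $\mathrm{Some}(\bar\alpha)$ iff $\pi(v)\ge u$.*

(b) *If $\bar\beta$ represents $u+1$, then $\mathrm{Next}(\bar\alpha,\bar\beta)$ is true at the root.*

(c) *If $v$ is the $j$th child of $u$ and $C_v\subseteq U$, then $\bar\alpha^{s_u,j}$ names $v$.*

(d) *If $\bar\alpha$ names $u$, then $\mathrm{Has}_{s_u}(\bar\alpha)$ is true at the root iff all child blocks of $u$ are contained in $U$.*

*Proof.* Part (a) follows from (Lay), and (b) follows from (a).

For $S\in\mathcal E_{s_u}$, part (a) shows that $\mathrm{Tr}_S(\bar\alpha)$ can hold only in child blocks of $u$. Exactly one point of these blocks has $\{u\}\times S$ as its set of successors in $C_u$. This gives (c). It also gives (d), since distinct points of a block do not see each other. ∎

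The next lemma is the key step. It says that no valuation can imitate a block.

**Lemma 7.** *If $\mathrm{Has}_a(\bar\alpha)$ is true at the root of a sample, then $\bar\alpha$ represents some $t\geq 0$ with $s_t=a$, and all child blocks of $t$ are contained in $U$.*

*Proof.* Let $X_i$ be the truth set of $\alpha_i$. For $S\in\mathcal E_a$, choose a point $x_S$ satisfying $\mathrm{Tr}_S(\bar\alpha)$. Since $\mathcal E_a$ covers $[k]$, all $X_i$ are nonempty.

By the separation clause, the $X_i$ are pairwise disjoint and none contains the root. So the root satisfies $\mathrm{All}(\bar\alpha)$, and every $x_S$ lies in $U$. Each $x_S$ satisfies some $\Diamond^-\alpha_i$, so by separation it lies in no $X_j$. Consequently, $x_S$ strictly sees a point of $X_j$ iff $j\in S$.

Let $t_i\ge-1$ be least such that $X_i$ meets $C_{t_i}$. If $x_S\in C_v$, $i\in S$ and $j\notin S$, then (Lay) gives
$$t_i\le\pi(v)\le t_j. \tag{1}$$
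The initial segments in $\mathcal E_a$ yield $t_1\le\dots\le t_k$, and any triple in $\mathcal E_a$ yields $t_k\le t_1$. So all $t_i$ have a common value $t$.

The $k$ disjoint sets $X_i$ all meet $C_t$. Hence $t\ge0$, and $X_i\cap C_t=\{(t,\sigma i)\}$ for a permutation $\sigma$. By (1), each $x_S$ lies in a child block of $t$. It strictly sees nothing in blocks after $C_t$, so its successors in $C_t$ form the set $\{t\}\times\sigma S$. Thus $\sigma$ maps $\mathcal E_a$ into $\mathcal E_{s_t}$. By (Rig), $\sigma$ is the identity and $s_t=a$. The points $x_S$ therefore exhaust the child blocks of $t$, which are thus contained in $U$.

It remains to check that $x\in C_v\cap U$ satisfies $\Diamond^-\alpha_i$ iff it strictly sees $(t,i)$.

- If $\pi(v)<t$, both statements are false.
- If $\pi(v)=t$, then $x$ is some $x_S$, and both statements say that $i\in S$.
- If $\pi(v)>t$, then $x$ sees all of $C_t$. By separation it lies in no $X_j$, so both statements are true. ∎

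**Lemma 8.** *If $M$ does not halt, then $P\models\psi_M$.*

*Proof.* Take a rooted generated subframe $U\cup\{r\}$ of $P$ with any valuation, and evaluate at $r$. Since $r\in P$, (Lay) gives:
$$\text{if $U$ meets $C_w$, then $C_v\subseteq U$ for all $v<w$.} \tag{2}$$

We first show that $\mathrm{Ok}_{s_v}(\bar\alpha)$ is true whenever $\bar\alpha$ names $v$. By Lemma 6(a), $\mathrm{Some}(\bar\alpha)\wedge\neg\mathrm{All}(\bar\alpha)$ holds only in child blocks of $v$, so at no more than $2k$ points. If two points satisfy $\mathrm{All}(\bar\alpha)$, one of them lies in $U\cap C_w$ for some $w$ with $\pi(w)>v$. The children of $v$ are smaller than $w$. So $\mathrm{Has}_{s_v}(\bar\alpha)$ holds by (2) and Lemma 6(d).

*No halt* follows from Lemma 7, since no $s_t$ equals $\mathsf h$.

*Start.* If $\mathrm{Has}_\star(\bar p)$ holds, then by Lemma 7 the tuple $\bar p$ represents $0$ and $C_1\subseteq U$. So $\bar p^{\star,1}$ names $1$, which gives Next and Ok. The points failing $\mathrm{All}(\bar p)$ lie in $C_{-1}\cup C_0\cup C_1$, which has fewer than $3k$ elements.

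*Step.* Suppose the premise holds. By Lemma 7, $\bar p$ and $\bar q$ represent positions $t$ and $u$ with $s_t=a$ and $s_u=b$, whose child blocks lie in $U$.

A point in a child block of $u$ satisfies $\mathrm{Some}(\bar q)$, hence $\mathrm{All}(\bar p)$. So $u>t$. If $u>t+1$, then by (2) the child blocks of $t+1$ lie in $U$. Their points satisfy $\mathrm{All}(\bar p)$ but not $\mathrm{Some}(\bar q)$, contrary to the premise. Hence $u=t+1$.

By Lemma 6(c), $\bar\eta_0$ names the last child of $u-1$, and $\bar\eta_j$ names the $j$th child of $u$ for $j\geq 1$. These positions are consecutive, and the $j$th child of $u$ carries the letter $g(a,b)_j$. The conclusion follows from Lemma 6(b) and the observation about Ok. ∎

## 5. Proof of Theorem C

In $P^*$, the points of $C_0$ are definable without variables. For $j\le m$, the formula $\rho_j$ is true exactly at $d_j$. For $j<m$, the formula
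$$\varepsilon_j=\Diamond\rho_j\wedge\neg\Diamond\rho_{j+1}\wedge\neg\rho_{j+1}$$
is true exactly at $e_j$. Since each $J_i$ is a proper subset,
$$\gamma_i=\Diamond\rho_m\wedge\bigwedge_{j\in J_i}\Diamond\varepsilon_j\wedge\bigwedge_{j\notin J_i}\neg\Diamond\varepsilon_j$$
is true exactly at $(0,i)$. Define
$$L_M=\mathsf{K4}+\psi_M+\bigl(\mathrm{Has}_\star(\bar\gamma)\vee\mathrm{Le}_{5k}(\top)\bigr).$$

**If $M$ halts, then $L_M$ is tabular.** Consider a rooted frame for $L_M$. If its root satisfies $\mathrm{Has}_\star(\bar\gamma)$, it has at most $N$ points by Lemma 5. Otherwise it has at most $5k<N$ points.

By (F4), every rooted generated submodel of a canonical model of $L_M$ over finitely many variables is therefore finite, and is based on an $L_M$-frame with at most $N$ points. So $L_M$ is the logic of finitely many finite frames, and hence of their disjoint union.

**If $M$ does not halt, then $L_M$ is not locally tabular.** Lemma 8 gives $P^*\models\psi_M$. A point of $C_v$ with $v\ge4$ sees all of $C_0\cup C_1$, so it satisfies $\mathrm{Has}_\star(\bar\gamma)$. Every other point generates a subframe with fewer than $5k$ points. Thus $P^*\models L_M$.

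By Lemma 6(c), $\bar\gamma[v]$ names $v$ in every sufficiently large rooted generated subframe of $P^*$. So there are infinitely many variable-free formulas that are pairwise inequivalent in $L_M$.

Tabular logics are locally tabular, so both properties are $\Sigma^0_1$-hard. Both are also $\Sigma^0_1$. By (F4), an extension of $\mathsf{K4}$ is tabular iff it contains some $\mathrm{Le}_c(\top)$. By the Segerberg–Maksimova theorem [3, Ch. 12], it is locally tabular iff it contains one of the standard finite-depth axioms. ∎

## 6. Proof of Theorem B

Take $P=P^\circ$ if $L_0\subseteq\mathsf{Grz}$, and $P=P^\bullet$ otherwise. Variable-free names are no longer available. We instead describe the first four blocks in the premise of an axiom.

Let $T=C_0\cup C_1\cup C_2\cup C_3$. Take new variables $o_x$ for $x\in T$, and put $\bar o=(o_{(0,1)},\dots,o_{(0,k)})$. With $x,y$ ranging over $T$, and $R$ the relation of $P$, define
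$$\Delta=\Box^+\Bigl(\mathrm{Has}_\star(\bar o)\vee\bigvee_xo_x\Bigr)\wedge\bigwedge_x\Box^+\Bigl(o_x\to\bigwedge_{y\ne x}\neg o_y\wedge\bigwedge_{xRy}\Diamond o_y\wedge\Box\bigvee_{xRy}o_y\Bigr),$$
$$\Theta=\bigwedge_x\ \bigwedge_{p\in\mathrm{Var}(\psi_M)}\bigl(\Box^+(o_x\to p)\vee\Box^+(o_x\to\neg p)\bigr),$$
$$\varphi_M=\bigl(\mathrm{Has}_\star(\bar o)\wedge\Delta\wedge\Theta\bigr)\to\psi_M .$$

**Lemma 9.** *If $M$ halts, then $L_0+\varphi_M$ is a union-splitting in $\mathrm{NExt}\,L_0$.*

*Proof.* Let
$$L'=L_0+\{\chi(F):F\text{ is a finite rooted }L_0\text{-frame},\ F\not\models\varphi_M\}.$$
By (F3), $L'$ is a union-splitting, $L'\subseteq L_0+\varphi_M$, and every finite rooted $L'$-frame validates $\varphi_M$. It suffices to show $\varphi_M\in L'$.

Suppose not. In the canonical model of $L'$ over the variables of $\varphi_M$, take the submodel $W$ generated by a point refuting $\varphi_M$. This submodel is infinite, since otherwise its frame would validate $L'$ and hence $\varphi_M$.

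Relate two points of $W$ when they satisfy the same $o_x$. By $\Delta$ and $\Theta$, related points agree on all variables. By $\Delta$, the relation also has the back and forth properties. It is therefore a bisimulation, and by (F4) each $o_x$ is true at no more than one point of $W$.

By (F4), $W$ has a finite generated submodel with root $r$ and more than $N$ points. Its frame $F$ validates $L'$, hence $\varphi_M$. If $r$ satisfied some $o_x$, then by $\Delta$ every point of $F$ would satisfy some $o_y$. That would give $|F|\le4k<N$. So $r$ satisfies $\mathrm{Has}_\star(\bar o)$, and it also satisfies $\Delta$.

Now change the valuation of the variables of $\psi_M$ on $F$ arbitrarily. This does not affect $\mathrm{Has}_\star(\bar o)$ or $\Delta$. The formula $\Theta$ remains true, because each $o_x$ holds at no more than one point. Since $F\models\varphi_M$, the formula $\psi_M$ is true at $r$.

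Thus $\psi_M$ is valid at $r$. Lemma 5 gives $|F|\le N$, a contradiction. ∎

**Lemma 10.** *If $M$ does not halt, then $L_0+\varphi_M$ is not a union-splitting in $\mathrm{NExt}\,L_0$.*

*Proof.* Suppose it is. By (F3) and the finiteness of derivations,
$$L_0+\varphi_M=L_0+\chi(F_1)+\dots+\chi(F_l)$$
for some finite rooted $L_0$-frames $F_i$. Each $F_i$ refutes $\chi(F_i)$, and so refutes $\varphi_M$. Choose $v\ge3$ larger than every $|F_i|$.

*A frame with a deep defect.* Let $w$ be the first child of $v+1$. Then $w-1$ is the last child of $v$. Since the last child of $1$ is $3$, we have $w-1\ge v+2$. Remove one point of $C_{w-1}$ from $C_0\cup\dots\cup C_w$, and call the result $U$. Its points strictly see only blocks of index at most $v+1$, so $U$ is a generated subframe of $P$.

Let $G=U\cup\{r\}$ be the sample whose root is reflexive iff $P=P^\circ$. It is a finite partial order or a finite strict partial order, respectively. Hence $G\models L_0$.

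*The frame $G$ refutes $\varphi_M$.* Make each $o_x$ true exactly at $x$. Every point outside $T$ sees all of $C_0\cup C_1$. So the premise of $\varphi_M$ is true at $r$, whatever the values of the other variables.

Put $u=\pi(v)$, and let $\bar p$ and $\bar q$ name $u-1$ and $u$. The children of these positions are at most $v+1$, so their child blocks lie in $U$. By Lemma 6, the premise of Step for $s_{u-1},s_u$ is true at $r$, and some $\bar\eta_j$ with $j\ge1$ names $v$.

Because of the removed point, $\mathrm{Has}_{s_v}(\bar\eta_j)$ is false at $r$. But all $k$ points of $C_w$ satisfy $\mathrm{All}(\bar\eta_j)$. So $\mathrm{Ok}_{s_v}(\bar\eta_j)$ is false at $r$ for suitable values of the $z_i$, and $G\not\models\varphi_M$.

*No small image retains the defect.* It follows that $G$ refutes some $\chi(F_i)$. So there is a p-morphism $f$ from a rooted generated subframe $G'$ of $G$ onto $F_i$. Pull back along $f$ a valuation refuting $\varphi_M$. By Lemma 8, $\varphi_M$ is valid in $U$. Hence it fails at $r$, we have $G'=G$, and $\mathrm{Has}_\star(\bar o)$ is true at $r$.

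By Lemma 7, $\bar o$ represents $0$ under this valuation. By Lemma 6(c) and induction, $\bar o[t]$ names $t$ for $1\le t\le v$. Points with the same image under $f$ satisfy the same formulas, so $f$ is injective on $C_1\cup\dots\cup C_v$. Then $|F_i|\ge kv$, contrary to the choice of $v$. ∎

Lemmas 9 and 10 give $\Sigma^0_1$-hardness. For membership in $\Sigma^0_1$, proceed as in [8]: search for finitely many finite rooted $L_0$-frames $F_i$ and for derivations showing that $L_0+\varphi=L_0+\{\chi(F_i)\}_i$.

Finally, consider superintuitionistic logics. Their union-splittings are exactly the logics axiomatizable by Jankov formulas [3, Ch. 10]. By (F5) and the finiteness of derivations, for every modal formula $\varphi$ there is an intuitionistic formula $\xi$ with
$$\mathsf{Grz}+\varphi=\mathsf{Grz}+\mathsf T(\xi).$$
Such a $\xi$ can be computed by searching through formulas and derivations. The isomorphism in (F5) preserves splittings and joins. So $\mathsf{Int}+\xi$ is axiomatizable by Jankov formulas iff $\mathsf{Grz}+\varphi$ is a union-splitting in $\mathrm{NExt}\,\mathsf{Grz}$. This gives $\Sigma^0_1$-hardness, and membership in $\Sigma^0_1$ follows as before. Theorem B is proved. ∎

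**Remark.** Our lower bounds concern joins of splittings. They do not determine the complexity of being a single splitting in $\mathrm{NExt}\,\mathsf K$, nor the decidability of that property in $\mathrm{NExt}\,\mathsf{K4}$.
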